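\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\tR}{\tilde{\mathcal{R}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ob}{Ob}
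\DeclareMathOperator{\tr}{tr}

\title[Knots with representation varieties of Tate type]{Torus knots are the only knots with representation varieties of Tate type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we prove that the $\SL_r(\CC)$-representation varieties of a knot have cohomology of Tate type in every rank if and only if the knot is a torus knot. The same holds for the unirationality of their irreducible components. For any other knot and every large rank, we construct a component that carries a non-zero holomorphic form. For graph knots, it dominates an elliptic curve. For the remaining knots, it is a variety of extensions, which we control by degenerating twisted Alexander polynomials to the determinant of a horseshoe.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

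Let $K\subset S^3$ be a knot, with exterior $M$ and group $\G=\pi_1(M)$. For each rank $r\geq 1$, we have the representation variety
$$
 \cR_r=\Hom(\G,\SL_r(\CC)).
$$
Its quotient by conjugation is the character stack of $K$ or, in the sense of invariant theory, its character variety.

These spaces have been a basic tool in the topology of $3$-manifolds since the work of Culler and Shalen \cite{CS}. Their global geometry is best understood for torus knots. The character varieties of ranks $2$ and $3$ were described in \cite{Mu} and \cite{MP}, and the motive in rank $4$ was computed by Gonz\'alez-Prieto and Mu\~noz \cite{GM}. Their method cuts the representation variety into strata, each of which contributes a polynomial in the class of the affine line. In the same direction, Korthauer \cite{Kor} obtained counting polynomials in all ranks for virtually free groups.

For other knots, global descriptions are available in low rank and for particular families. Curves of positive genus appear in the $\SL_2$-character varieties of double twist knots \cite{MPL}, and the figure eight knot has been treated in rank $3$ \cite{HMP}. Arbitrary singularities occur when the $3$-manifold is allowed to vary \cite{KM}, but this gives no information on a given knot. Finally, Baldwin and Sivek \cite{BS} characterized torus knots by means of the enhanced $A$-polynomial, that is, by the restriction of rank $2$ representations to $\partial M$.

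Here we determine for which knots the representation varieties can be built from pieces such as those of \cite{GM}. We say that a variety $X$ is of \emph{Tate type} if the mixed Hodge numbers $h^{p,q}$ of $H^*_c(X,\QQ)$ vanish for $p\neq q$. This is the case if the compactly supported motive of $X$ is mixed Tate, or if $X$ is stratified by varieties of Tate type. We say that an irreducible variety \emph{carries a form} if a smooth projective model of it has a non-zero holomorphic $p$-form for some $p>0$.

Let us go through the contents. Section \ref{sec:forms} collects some facts on these two notions, including a criterion for a relative symmetric power to carry a form. In Section \ref{sec:torus}, we check that the representation varieties of torus knots are of Tate type in all ranks. This is elementary, and the rest of the paper deals with the converse.

Section \ref{sec:graph} treats graph knots, for which it is enough to consider a cable of a torus knot or a sum of two of them. We take representations in which a peripheral element has a very large centralizer. A count of dimensions shows that certain Jordan blocks survive on a whole component, and these blocks determine a point of the elliptic curve $y^2=(x-1)(x^2+4x-3)$.

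From Section \ref{sec:horseshoes} on, $M$ has a hyperbolic piece in its JSJ decomposition. We isolate a horseshoe of a pseudo-Anosov flow in a finite cover of $M$, and deduce that essentially any determinant is a limit of twisted Alexander polynomials. In Section \ref{sec:large}, we construct a component $\cY$ with many moduli, and bound the obstructions to deforming its points. In Section \ref{sec:extensions}, we consider extensions
$$
 0\to \psi_1\oplus\cdots\oplus\psi_N\to E\to\rho\to 0,\qquad \psi_j\in\cY .
$$
The existence of such an extension confines each $\psi_j$ to a subvariety of $\cY$ that depends on $\rho$. We arrange that this subvariety dominates one of positive geometric genus, and that $E$ only deforms to extensions of the same kind. All together, this gives our main result, in which the unknot counts as a torus knot.

\begin{theorem}\label{thm:main}
For a knot $K\subset S^3$, the following are equivalent:
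\begin{enumerate}
\item $K$ is a torus knot.
\item $\cR_r$ is of Tate type for all $r$.
\item All the irreducible components of $\cR_r$ are unirational, for all $r$.
\end{enumerate}
Moreover, if $K$ is not a torus knot, then for every large enough $r$ some irreducible component of $\cR_r$ carries a form, and $\cR_r$ is not of Tate type.
\end{theorem}

Several of the ideas have antecedents. Extensions at a simple zero of a twisted Alexander polynomial were studied by Heusener and Porti \cite{HP}, under hypotheses that make them deform to irreducible representations; we need the opposite behaviour. Extremal sets of closed orbits in finite covers are central in the works of Hadari \cite{Ha} and Liu \cite{Liu}. The use of high fibered powers to make up for an unknown base goes back to \cite{CHM}. Lemma \ref{lem:obstructions} is a variant, for manifolds with boundary, of the Lagrangian property of obstruction cones \cite{Be}.

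Let us also point out what is not proved. The components that we construct in the hyperbolic case consist of reducible representations. Hence the theorem concerns representation varieties, and we do not claim its analogue for the character varieties. Nor do we exclude that the classes of non-Tate type cancel in the alternating sum that defines the $E$-polynomial. Lastly, we give no bound for the rank at which they first appear.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Varieties of Tate type and holomorphic forms}\label{sec:forms}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Varieties are complex and reduced. We write $\tR_r=\Hom(\G,\GL_r(\CC))$, and we call a representation \emph{acyclic} if all its cohomology vanishes. This is a Zariski open condition.

If two among a variety, a closed subset and its complement are of Tate type, so is the third. The property passes to products and to images under finite \'etale maps. By the Leray spectral sequence, the total space of a principal bundle with connected linear structure group is of Tate type if and only if the base is. On the other hand, a variety that dominates one carrying a form also carries a form. In particular, unirational varieties carry no forms.

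\begin{lemma}\label{lem:notTate}
If an irreducible component $Z$ of $X$ carries a form, then $X$ is not of Tate type.
\end{lemma}

\begin{proof}
Let $d=\dim Z$, and let $U\subset Z$ be smooth, dense, and open in $X$. A holomorphic $p$-form gives a non-zero class of type $(p,0)$ in $H^p(U)$. By duality, $H_c^{2d-p}(U)$ has a class of type $(d,d-p)$. The kernel of $H_c^{2d-p}(U)\to H_c^{2d-p}(X)$ is a quotient of $H_c^{2d-p-1}(X-U)$, whose weights are less than $2d-p$. So this class survives.
\end{proof}

\begin{lemma}\label{lem:rank}
Let $Z$ be a component of $\tR_r$ that carries a form.
\begin{enumerate}
\item Some component of $\cR_r$ carries a form.
\item Suppose that a general $E\in Z$ has no direct summand of rank one, and that $\Ext^1(E,\chi)=\Ext^1(\chi,E)=0$ for a general character $\chi$. Then $\tR_{r+j}$ has a component that carries a form, for all $j\geq0$.
\end{enumerate}
\end{lemma}

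\begin{proof}
As $H_1(M)=\ZZ$, twisting by characters gives a surjection $\cR_r\times\CC^*\to\tR_r$. This proves (1). In (2), take general characters $\chi_1,\ldots,\chi_j$. The vanishing of the $\Ext^1$ groups between the summands implies that all small deformations of $E\oplus\chi_1\oplus\cdots\oplus\chi_j$ split in the same way. Hence the conjugates of these sums are dense in a component. It is birational to $\GL_{r+j}\times^{\GL_r\times\GL_j}(Z\times\GL_j)$, so it dominates $Z$.
\end{proof}

We denote by $p_g$ the geometric genus of a smooth projective model. We will use the \emph{semicontinuity of $p_g$}: if a fiber of a flat projective family over a smooth curve has a component with $p_g>0$, then so has the general fiber. This follows from semistable reduction and \cite{Cl}.

\begin{lemma}\label{lem:sym}
Let $\cD\to B$ be a dominant morphism of irreducible varieties. Suppose that its general fiber is irreducible, of even dimension $\delta>0$, and has $p_g>0$. Then, for some $N\geq 1$, the relative symmetric power $\Sym^N_B\cD$, taken over a dense open subset of $B$, carries a form.
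\end{lemma}

\begin{proof}
We may suppose that $B$ carries no form and, shrinking it, that $\cD\to B$ is smooth and projective. Take a finite \'etale cover of $B$, with Galois group $G$, on which the local monodromies at infinity are unipotent. Let $B'$ be a smooth projective $G$-equivariant compactification of it with normal crossing boundary. Let $\mathcal E\neq0$ be the canonical extension to $B'$ of the bundle of holomorphic $\delta$-forms on the fibers.

Let $f:X\to B'$ be a smooth projective $(G\times S_N)$-equivariant model of the pullback of the $N$-th fibered power. By \cite[Thms.\ 2.6 and 3.1]{Ko}, we have $f_*\omega_X=\omega_{B'}\otimes\mathcal E^{\otimes N}$, and $H^i(f_*\omega_X)$ injects into $H^i(\omega_X)$. Since $\delta$ is even, $S_N$ permutes the factors without signs. Therefore
$$
 H^i(B',\omega_{B'}\otimes\Sym^N\mathcal E)^G\hookrightarrow H^i(X,\omega_X)^{G\times S_N}.
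$$
If the left hand side is non-zero for some $i$, then duality and Hodge symmetry give an invariant holomorphic form on $X$ of degree $\dim X-i\geq N\delta$. It descends to a smooth model of the quotient.

Let $\chi(N)$ be the alternating sum of the dimensions of the left hand side. The bundle $\mathcal O(|G|)$ on $\mathbb P(\mathcal E)$ descends to $\mathbb P(\mathcal E)/G$, so $\chi(j|G|)$ is a polynomial in $j\geq0$. As $B$ carries no form, $\chi(0)=\pm1$. Hence $\chi(N)\neq0$ for some $N\geq1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Representation varieties of torus knots}\label{sec:torus}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The reduction to $\ZZ_n\star\ZZ_m$, used in \cite{GM} for irreducible representations, applies to all of them if the scalar is replaced by a matrix.

\begin{proposition}\label{prop:torus}
If $K$ is a torus knot, then $\cR_r$ is of Tate type and its components are unirational.
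\end{proposition}

\begin{proof}
A point of $\cR_r$ is a pair $(A,B)$ with $A^n=B^m$. We stratify $\cR_r$ by the Jordan type of $A^n$, forgetting its eigenvalues. On a stratum, order the eigenvalues and choose an $nm$-th root $s_i$ of each one. This defines a finite \'etale cover. Let $V_i$ be the generalized eigenspaces. There is a unique $S$ with $S^{nm}=A^n$ that acts on $V_i$ as $s_iU_i$, with $U_i$ unipotent. It commutes with $A$ and $B$, so
$$
 A=S^ma,\qquad B=S^nb,\qquad a^n=b^m=1,
$$
where $a,b$ lie in the centralizer $C$ of the data $(V_i,U_i)$. There are finitely many $C$-conjugacy classes of such $a,b$. Thus the cover is a finite disjoint union of varieties
$$
 \Theta\times\big(\GL_r\times^C(C/C_a\times C/C_b)\big).
$$
Here $\Theta$ is the set of $(s_i)$ with distinct $nm$-th powers that satisfy the two monomial equations $\det A=\det B=1$. It is a Boolean combination of translated subtori, so it is of Tate type and has rational components. The centralizers $C,C_a,C_b$ are groups of units of algebras, so they are connected. Hence each stratum is of Tate type and has unirational components.
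\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Representation varieties of graph knots}\label{sec:graph}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The knots without hyperbolic JSJ pieces, or graph knots, are those obtained from the unknot by cablings and connected sums \cite{Go}. The aim of this section is the following.

\begin{proposition}\label{prop:graph}
If $K$ is a graph knot but not a torus knot, then $\tR_r$ has a component that carries a form, for all large $r$.
\end{proposition}

The group of $K\# K'$ retracts onto that of $K$, and the group of a cable of $K$ is obtained by adjoining a root of a peripheral element. In both cases, every $\GL_r$-representation of the group of $K$ extends. So the conclusion passes from $K$ to its sums and cables, and we may suppose that
$$
 \G=G\star_{\mu}G'\qquad\text{or}\qquad \G=G\star_{\g=c^p}\langle c\rangle .
$$
Here $G=\langle x,y\,|\,x^n=y^m\rangle$ and $G'$ are groups of non-trivial torus knots, $\mu$ is the meridian, $z=x^n$, and $\g=z^p\mu^{q-pnm}$ with $p\geq2$ and $\gcd(p,q)=1$. In the case of a sum we put $\g=\mu$, that is, $(p,q)=(0,1)$.

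\subsection{Families of representations of rank $2$}

Fix distinct $n$-th roots of unity $\alpha_1,\alpha_2$ and distinct $m$-th roots of unity $\beta_1,\beta_2$. Consider the representations of $G$ of the form
$$
 x=S^m\big(\alpha_1\epsilon+\alpha_2(1-\epsilon)\big),\qquad y=S^n\big(\beta_1\epsilon'+\beta_2(1-\epsilon')\big),
$$
where $\epsilon,\epsilon'$ are idempotents and $S$ is central. The element $\tau=(\epsilon-\epsilon')^2$ is central too. After inverting $S\tau(1-\tau)$, the universal algebra generated by $S,\epsilon,\epsilon'$ is that of $2\times2$ matrices over the surface $\Sigma=\{(S,\tau)\,|\,S\tau(1-\tau)\neq0\}$. Thus a module $F$ of finite length on $\Sigma$ gives a representation of $G$ on $F\oplus F$. Suppose that $F$ is supported at one point. By the proof of Proposition \ref{prop:torus}, the nearby representations then come from nearby modules.

The determinant of $\mu$ is a constant multiple of $S^2$, and $S^{-1}\tr\mu$ is a non-constant affine function of $\tau$. Since $q\neq0$ and $q\neq pnm$, the eigenvalues $(u,v)$ of $\g$ are local coordinates at a general point of $\Sigma$. For $F$ supported near such a point, $\g$ acts on $F\oplus F$ as $u\oplus v$.

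Let $N$ be a large multiple of $4$. Take two complete graphs on $N+1$ vertices, whose edges we call \emph{ordinary}, and join them by one \emph{special} edge. Put $\ell_e=8$ on the first graph, $\ell_e=7$ on the second, and $\ell_e=21$ on the special edge. Choose a general number $u_i$ for each vertex $i$. For each edge $e=\{i,j\}$, choose a point of $\Sigma$ with eigenvalues $(u_i,u_j)$. The values of $z$ at these points are distinct.

Let $\cH$ be the space of collections $h=(F_e)$, where $F_e$ is the structure sheaf of a subscheme of length $\ell_e$ supported near the point of $e$. For ordinary $e$, we impose the open condition that each of the two coordinates generates the algebra $F_e$. Then $h$ defines a representation of $G$, and the nearby representations come from nearby points of $\cH$. Let $V_i=\bigoplus_{e\ni i}F_e$ be its part where $\g$ has eigenvalues near $u_i$, and put
$$
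 \varepsilon(h)=\sum_i\dim\End_{\CC[\g]}(V_i).
$$
Recall that the centralizer of a matrix has dimension $\sum_{\alpha,s}n_s(\alpha)^2$, where $n_s(\alpha)$ is the number of Jordan blocks of eigenvalue $\alpha$ and size at least $s$.

We single out a locus $\cH_0\subset\cH$. On it, $\g$ has a single eigenvalue on each $V_i$, and the special module is
\begin{equation}\label{eq:special}
 \CC[X,Y]/(f,Y^7),\qquad f=X^3-e_1X^2Y+e_2XY^2-e_3Y^3 .
\end{equation}
Here $X,Y$ are the coordinates centered at the support, with $X$ on the side of the first graph. We require $e_1=1$ and
\begin{equation}\label{eq:h6}
 e_1^6-5e_1^4e_2+6e_1^2e_2^2-e_2^3+4e_1^3e_3-6e_1e_2e_3+e_3^2=0 .
\end{equation}
The left hand side is the complete symmetric function of degree $6$ in the roots of $f(X,1)$. It is the coefficient of $X^2Y^6$ in the remainder of $X^8$ modulo $f$, so (\ref{eq:h6}) says that $X^8=0$ in (\ref{eq:special}). For $e_1=1$, it reads
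\begin{equation}\label{eq:elliptic}
 (e_3+2-3e_2)^2=(e_2-1)(e_2^2+4e_2-3),
\end{equation}
which is an elliptic curve.

\subsection{Count of dimensions}

Below, $O(1)$ denotes a quantity bounded independently of $N$ and $h$. The representations of $G$ with a given $h$ form a conjugacy class of constant dimension $r^2-\sum\ell_e$. Let us extend them to $\G$.

\begin{itemize}
\item For a sum, we do the same construction for $G'$, with the same $u_i$. Given $h$, the supports of the modules of $h'$ have finitely many possibilities. So $h'$ depends on at most $\sum(\ell_e-1)+O(1)$ parameters. Given also $h'$, the representations of $G'$ with the prescribed meridian, if any, form an orbit of dimension $\varepsilon(h)-\sum\ell_e$. Over $\cH_0$ these bounds are attained up to $O(1)$: take $h'\in\cH_0'$ with the same eigenvalues and the same $f$.

\item For a cable, write $c=\g^{1/p}\omega$, with a branch of the root fixed near each $u_i$. Then $\omega$ commutes with $\g$ and $\omega^p=1$. Take $\omega$ with two eigenvalues, a condition that persists under deformation. Its class under the centralizer of $\g$ has dimension $2\sum n_s^+(\alpha)n_s^-(\alpha)\leq\frac12\varepsilon(h)$, where the signs refer to its eigenspaces. Over $\cH_0$ this is attained up to $O(1)$: color the edges with two signs, so that each vertex has $N/2$ ordinary edges of each sign.
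\end{itemize}

In both cases we get an irreducible family $\cF\subset\tR_r$ over $\cH_0$, and constants $\kappa$ and $\theta\in\{1,\frac12\}$, with the following property. Near a point $E_0\in\cF$, the fiber of $\tR_r$ over any $h\in\cH$ has dimension at most $\kappa+\theta\varepsilon(h)+O(1)$, while the fibers of $\cF$ have this dimension up to $O(1)$.

\begin{lemma}\label{lem:count}
Let $Z$ be a local branch of $\tR_r$ at a smooth point $E_0$ of $\cF$ that contains the germ of $\cF$. If $N$ is large, then at a general point of $Z$ the special module is supported at one point and satisfies $X^8=Y^7=0$.
\end{lemma}

\begin{proof}
Consider a general point of $Z$. Let $\alpha$ run over the eigenvalues of $\g$ on the ordinary summands, and let $n_s(\alpha)\leq N$ count the Jordan blocks in these summands only. Once the $\alpha$ are fixed, an ordinary module supported at $\nu_e$ points has $\ell_e-\nu_e$ parameters, and $\sum\nu_e=\frac12\sum n_1(\alpha)$. So the image of $Z$ in $\cH$ has dimension at most
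$$
 \sum\ell_e+\sum_\alpha\Big(1-\frac{n_1(\alpha)}2\Big)+O(1).
$$
Moreover $\varepsilon(h)=\sum n_s(\alpha)^2+2\beta+O(1)$. Here $\beta$ is the sum, over the $2N$ ordinary edges $e$ adjacent to the special one, of the dimension of the kernel of $p_e$ on the special module, where $p_e$ is the characteristic polynomial on $F_e$ of the shared coordinate. As $\sum n_s(\alpha)$ is constant, there is a constant $\kappa'$ such that
\begin{gather*}
 \dim Z\leq\kappa'-\sum_\alpha w(\alpha)+2\theta\beta+O(1),\\
 w(\alpha)=\frac{n_1(\alpha)}2-1+\theta\sum_sn_s(\alpha)\big(N-n_s(\alpha)\big).
\end{gather*}
For $\cF$, the same formula is an equality up to $O(1)$.

Now $w(\alpha)\geq\frac12n_1(N+1-n_1)-1\geq \frac N2-1$ and $\beta\leq42N$. On $\cF$ there is one eigenvalue per vertex, and these inequalities are equalities. Since $\dim Z\geq\dim\cF$ and $N$ is large, $Z$ also has one eigenvalue per vertex. Then the $p_e$ are $X^8$ and $Y^7$, each repeated $N$ times. So $\beta$ is a multiple of $N$, and it must be $42N$.
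\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:graph}]
Near $E_0$, the monomials $X^iY^j$ with $i<3$ and $j<7$ remain a basis of the special module. By Lemma \ref{lem:count}, on $Z$ this module is $\CC[X,Y]/(\tilde f,Y^7)$, where $\tilde f$ is monic of degree $3$ in $X$ and $X^8\in(\tilde f,Y^7)$. Hence each Puiseux root $X(Y)$ of $\tilde f$ has order at least $7/8$. The order has denominator at most $3$, so it is at least $1$. Thus the lowest homogeneous part of $\tilde f$ is a cubic $f$ as in (\ref{eq:special}), and it satisfies (\ref{eq:h6}).

The special summand and its two coordinates are distinguished by the dimensions of the generalized eigenspaces of $z$ and $\g$. So $(e_2/e_1^2,e_3/e_1^3)$ is a rational map from the component containing $Z$ to the curve (\ref{eq:elliptic}). It is holomorphic along $Z$ and non-constant on $\cF$, so the component carries a form.

Finally, $K$ is fibered, so any given representation becomes acyclic after twisting by a general character (see Section \ref{sec:flows}). Our representations have no composition factor of rank one. Therefore Lemma \ref{lem:rank}(2) applies.
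\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Horseshoes and twisted Alexander polynomials}\label{sec:horseshoes}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on, $M$ has a hyperbolic JSJ piece $P$, possibly equal to $M$, with group $\Lambda\subset\G$. Given a subgroup of finite index $\G'\subset\G$, we write $M'$ for the cover, $\Lambda'=\Lambda\cap\G'$, and $P'\subset M'$ for the piece with group $\Lambda'$. The same applies to other decorations. We will use the following results.

\begin{enumerate}
\item[(T1)] $M$ has a finite cover that fibers over the circle \cite{Ag,Wi,PW2}.
\item[(T2)] The finitely generated subgroups of $\Lambda$ are separable \cite{Wi,AFW}. So is the group of a connected, properly embedded, incompressible surface in any $M'$ \cite{PW1}.
\item[(T3)] Every subgroup of finite index of $\Lambda$ is of the form $\Lambda\cap\G'$ \cite{WZ,AFW}.
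\item[(T4)] In the universal cover of a hyperbolic $3$-manifold of finite volume, any two planes at positive distance are separated by a lift of a closed immersed quasi-Fuchsian surface \cite[Thm.\ 1.1]{CF}.
\end{enumerate}

\subsection{The suspension flow}\label{sec:flows}

Let $M_1$ be a finite cover with a fibered class $\phi:\G_1\to\ZZ$. It restricts to a fibered class on each JSJ piece, and to a non-zero class on each JSJ or boundary torus. On $P_1$ and its covers we have the suspension flow of a pseudo-Anosov map, whose closed orbits have period $\phi$.

Let $\Lambda'\subset\Lambda_1$ have finite index, and let $g\in\Lambda'$ have the least positive value of $\phi$. The kernel $\Pi$ of $\phi|_{\Lambda'}$ is free of finite rank. For a representation $V$ of $\Lambda'$, put
\begin{equation}\label{eq:Delta}
 \Delta(V)=\det\big(1-g\,|\,Z^1(\Pi,V)\big).
\end{equation}
This is a regular function of $V$, multiplicative in exact sequences. If $1-V(g)$ is invertible, then $H^0(\Lambda',V)=0$, and $H^1$ and $H^2$ are the kernel and cokernel of the operator in (\ref{eq:Delta}). In particular, $V\otimes t^\phi$ is acyclic for all but finitely many $t$, and for all small $t\neq0$, locally uniformly in $V$. The same is true on the other pieces, on the tori, and on the covers of $M_1$.

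The twisted Lefschetz formula \cite{Ji} gives
\begin{equation}\label{eq:zeta}
 \Delta(V\otimes u^\phi)=\det\big(1-u^{\phi(g)}V(g)\big)\exp\Big(\sum_{\g}\iota(\g)\tr V(\g)\,u^{\phi(\g)}\Big),
\end{equation}
where $\g$ runs over the conjugacy classes with $\phi(\g)>0$. The index $\iota(\g)\in\QQ$ is an invariant of $(\Lambda',\phi,\g)$, and it vanishes unless $\g$ is the class of a closed orbit. We call an orbit \emph{regular} if it is interior and not singular. A regular closed orbit is loxodromic and is alone in its class \cite{JG}. If it is $k$ times a primitive orbit, then $\iota=\pm1/k$, with the minus sign when the orientation of the leaves is preserved.

Fix a Markov partition for $P_1$ and one of its rectangles. The closed itineraries based at this rectangle give a semigroup $\cS\subset\Lambda_1$. We call $a\in\cS$ regular if its periodic point is regular; then $a$ is the class of that orbit. In this case, any itinerary that contains a high power of $a$ is regular too, since its orbit passes very close to that of $a$.

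The semigroup $\cS$ generates $\Lambda_1$. Indeed, the group that it generates is the image of the fundamental group of the transition graph, so it is finitely generated. It lies in no proper subgroup of finite index, because the flow is transitive in every finite cover. So it is $\Lambda_1$, by (T2).

We identify $P_1$ with a compact core of $\HH^3/\Lambda_1$, and fix a base point $o\in\HH^3$.

\begin{lemma}\label{lem:monotone}
For each $D$ there is $C$ with the following property. Let a lifted flow segment go from $x$ to $y$. If $go$ and $g'o$, with $g,g'\in\Lambda_1$, lie within $D$ of two points that appear in this order on the geodesic $[x,y]$, then
$$
 \phi(g^{-1}g')\geq C^{-1}d(go,g'o)-C .
$$
\end{lemma}

\begin{proof}
The segment follows a sequence of points $g_ko$, with bounded steps, along which $\phi(g_k)$ grows as $k$. The word length satisfies $d(o,go)\geq2\log|g|-O(1)$, by \cite{Fl}. So, in the ball model centered at $o$, the $k$-th step has Euclidean length $O(|g_k|^{-2})$. Since $|\phi(g_k)|=O(|g_k|)$, the total Euclidean length is $O(1/R)$ when all $|g_k|\geq R$. For large $R$, this forces $[x,y]$ to be far from $o$.

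By translation, the flow segment passes at bounded distance from $go$. Applying this again to the rest of the segment, it passes later at bounded distance from $g'o$. The time in between is $\phi(g^{-1}g')+O(1)$, and the speed is bounded.
\end{proof}

\subsection{Isolation of a horseshoe}

Let $F_l$ be the free group on $X_1,\ldots,X_l$.

\begin{proposition}\label{prop:horseshoe}
Let $a_1,\ldots,a_l\in\cS$ be regular and pairwise non-commuting. There are powers $\g_i$ of $a_i$ with a common period $L>0$, a subgroup of finite index $\G'\subset\G_1$ containing them, and a homomorphism $\pi:\G'\to F_l$ with $\pi(\g_i)=X_i$, with the following properties. Let $\xi$ be the total exponent of $\pi$, and let $\eta=\phi-L\xi$.
\begin{enumerate}
\item $\pi$ is trivial on the JSJ and boundary tori of $M'$, and on all the pieces other than $P'$.
\item All the closed orbits of $P'$ have $\eta\geq0$. Those with $\eta=0$ are exactly the classes of the positive words in the $\g_i$. They are regular and preserve the orientation of the leaves.
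\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a free product.} Let $a_i^\pm$ be the fixed points of $a_i$. By (T4), there is a closed quasi-Fuchsian surface group $Q_i\subset\Lambda_1$ whose limit set is a very small circle around $a_i^+$. Let $W_i$ be the boundary component facing $o$ of the $1$-neighbourhood of its convex hull. We call the $W_i$ walls. Their closures in the closed ball are disjoint, and $Q_i$ acts cocompactly on $W_i$.

Choose rays from $o$ to each $a_i^\pm$ that end along the axis of $a_i$. We require that the ray to $a_i^+$ crosses $W_i$ once, and that there are no other crossings. Let $B_i^0$ be a small compact neighbourhood of the limit circle of $Q_i$ in the closed ball. Take $L$ large and divisible by all the $2\phi(a_i)$. Then $\g_i=a_i^{L/\phi(a_i)}$ pairs two small half-spaces $B_i^-$ and $B_i^+$, orthogonal to its axis.

The $3l$ regions $B_i^0,B_i^\pm$ can be taken disjoint and not containing $o$, so that $W_i$ meets only $B_i^0$, and the rays miss all the $B_i^0$. There is $D$, independent of large $L$, such that a geodesic joining two different regions passes within $D$ of $o$. Replacing $Q_i$ by a subgroup of finite index, we may suppose that its non-trivial elements map the complement of $B_i^0$ into $B_i^0$.

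We call \emph{letters} the $\g_i^{\pm1}$ and the non-trivial elements of the $Q_i$. Enlarging $L$ and shrinking the $Q_i$, all the letters move $o$ by much more than $D$, and by more than $C^2$, where $C$ is given by Lemma \ref{lem:monotone} for $D+1$.

By the ping-pong argument, the letters generate the free product
$$
 H=\langle\g_1\rangle\star\cdots\star\langle\g_l\rangle\star Q_1\star\cdots\star Q_l .
$$
If a non-empty reduced word $h$ does not end in $Q_j$, then $hW_j$ lies in the region of its first letter. Hence distinct $H$-translates of the walls are disjoint. Recording the walls crossed by a path from $o$ to $ho$ gives $\pi:H\to F_l$. Following the rays, we see that $\pi(\g_i)=X_i$ and $\pi(Q_i)=1$. So $\eta(\g_i)=0$, and $\eta=\phi$ on $Q_i$.

\emph{Step 2: flow segments along $H$.} If $h=h_1h_2$ is reduced, then $h_1^{-1}o$ and $h_2o$ lie in different regions. Thus the images of $o$ under the prefixes of $h$ lie within $D$ of $[o,ho]$, in their natural order.

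Let $\mathbb B$ be a ball centered at $o$, and consider a flow segment from $x\in\mathbb B$ to $y\in h\mathbb B$. All the prefix points, except for a bounded number at both ends, lie within $D+1$ of $[x,y]$. By Lemma \ref{lem:monotone}, the letters between them have $\phi>0$. By the same lemma with a larger $D$, the value of $\phi$ on the remaining letters is bounded below. So there is $C_1$, depending on $\mathbb B$, with
\begin{equation}\label{eq:run}
 \eta(h)\geq-C_1 .
\end{equation}

Now let a closed orbit have the class of a cyclically reduced $h\in H$. If $h\in Q_i$, then $\eta(h)=\phi(h)>0$. Otherwise, the above argument for high powers of $h$ shows that all its letters have $\phi>0$. Hence $\eta(h)\geq0$, with equality only for positive words in the $\g_i$.

\emph{Step 3: the cover.} Fix $\mathbb B$ containing fundamental domains of the walls and the parts of the rays used above, and let $R$ be large. There are finitely many $g\in\Lambda_1-H$ with $d(\mathbb B,g\mathbb B)\leq R$. By (T2), there is $\Lambda'\supset H$ of finite index in $\Lambda_1$ that avoids them. Then the sets $gH\mathbb B$, for distinct $gH\in\Lambda'/H$, are more than $R$ apart.

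So the walls project to disjoint closed surfaces in $\HH^3/\Lambda'$, and $\pi$ extends to $\Lambda'$, trivially on the cusps. By (T3), $\Lambda'=\Lambda\cap\G'$ with $\G'\subset\G_1$. Extending $\pi$ trivially outside $P'$, we get (1).

Consider a closed orbit of $P'$ and a lift of it to $\HH^3$. If the lift meets none of the sets $gH\mathbb B$, then $\eta=\phi>0$. If it meets only one, the orbit is conjugate into $H$ and Step 2 applies. Otherwise, a period splits into segments as in (\ref{eq:run}), alternating with excursions between two different sets $gH\mathbb B$. An excursion crosses no wall, so it contributes at least $R/C_2-C_2$ to $\eta$, with $C_2$ independent of $R$. Hence $\eta>0$ if $R$ is large.

Conversely, the positive words belong to $\cS$ and are regular, as $L$ is large. They preserve the orientation of the leaves, as the $\g_i$ are even powers.
\end{proof}

For $\sigma=(\sigma_1,\ldots,\sigma_l)\in\GL_\nu^l=\Hom(F_l,\GL_\nu)$ and $t\in\CC^*$, consider the representation of $\G'$
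$$
 \theta_{\sigma,t}=t^\eta\otimes(\sigma\circ\pi).
$$
This family is stable under twisting by $u^\phi=u^\eta u^{L\xi}$. The class $\xi$ vanishes on the cusps, so it is not proportional to $\phi$. Thus we can take $g$ in (\ref{eq:Delta}) with $\eta(g)>0$.

\begin{corollary}\label{cor:limit}
For a representation $V$ of $\Lambda'$, the function $\Delta(V\otimes\theta_{\sigma,t})$ is a polynomial in $t$, and its value at $t=0$ is
$$
 \det\Big(1-\sum_iV(\g_i)\otimes\sigma_i\Big).
$$
\end{corollary}

\begin{proof}
Apply (\ref{eq:zeta}) to $V\otimes\theta_{\sigma,t}$. No negative powers of $t$ appear, and only the positive words survive at $t=0$. Distinct cyclic words are not conjugate, and primitive words are primitive in $\Lambda'$, as we see by applying $\pi$. So, with $A=\sum V(\g_i)\otimes\sigma_i$, we get $\exp(-\sum_k u^{kL}\tr(A^k)/k)=\det(1-u^LA)$. The left hand side of (\ref{eq:zeta}) is a polynomial in $u$, so we can set $u=1$.
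\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A component with many moduli}\label{sec:large}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Induced representations}

For a class or a representation $\alpha$, we write $\alpha^g(x)=\alpha(gxg^{-1})$.

\begin{lemma}\label{lem:cover}
There are a finite fibered cover $M_2$ and a homomorphism $\pi_0:\G_2\to F$ to a free group of finite rank such that:
\begin{enumerate}
\item $\pi_0$ is non-trivial on each boundary torus.
\item $\pi_0(\Lambda_2)$ contains a subgroup of finite index of a free factor of $F$ of rank $2$.
\item If $g\in\G-\G_2$, there is $\alpha\in H^1(\G_2,\QQ)$ such that $\alpha^g$ and $\alpha$ agree on no subgroup of finite index of $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\G'$ and $\eta$ from Proposition \ref{prop:horseshoe} with $l=1$. On the tori $\eta=\phi\neq0$. On the closed orbits of $P'$, the class $\eta$ is non-negative, and it vanishes on one of them. So $\eta|_{P'}$ lies in the boundary of the fibered cone, and it is not a fibered class \cite{Fr}.

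Let $\cT$ be the tree dual to an incompressible surface in $M'$ that represents $\eta$. The edge stabilizers of the action of $\Lambda'$ are finitely generated, and no vertex is fixed. If $\Lambda'$ fixed an end, it would be an ascending HNN extension of an edge stabilizer. By separability this cannot be strictly ascending, so $\Lambda'$ would preserve a line. But if $\Lambda'$ preserves a line, the kernel of $\eta|_{\Lambda'}$ is finitely generated, and $\eta|_{P'}$ is fibered by Stallings' theorem. Therefore $\Lambda'$ contains a free group $J$ of rank $2$ that acts freely and cocompactly on a subtree $\cT_J$.

There are finitely many $J$-orbits of pairs of adjacent edges in $\cT_J$. By (T2), there is a normal subgroup of finite index $\G_0\subset\G'$ that identifies no such pair. Then $\cT_J$ is immersed in the finite graph $\cT/\G_0$, so $J\cap\G_0$ injects under $\pi_0:\G_0\to F=\pi_1(\cT/\G_0)$. As $\eta$ factors through $\pi_0$, we have (1). By M.\ Hall's theorem, after passing to finite index in $F$ and $\G_0$, we have (2). Both properties pass to subgroups of finite index of $\G_0$.

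For (3), work in $M_0$ and choose a regular $a\in\cS$ that is not a proper power in $\Lambda$. We can take $a=b'b^j$, with $b,b'$ regular and non-commuting, and $j$ large. Indeed, a proper root of $b'b^j$ would move the axis of $b$ to a geodesic that stays near it for a length tending to infinity with $j$, so it would commute with $b$. Apply Proposition \ref{prop:horseshoe} to $a$, obtaining new $\G'\subset\G_0$, $\g_1$ and $\xi$.

Let $\Lambda_c$ be the normal core of $\Lambda'$ in $\Lambda$, and let $\Lambda_2\supset\Lambda'$ be the group of those $g\in\Lambda$ that fix both $\phi|_{\Lambda_c}$ and $\xi|_{\Lambda_c}$. Such a $g$ preserves $\iota$. So, if $\g_1^k\in\Lambda_c$ with $k>0$, then $g\g_1^kg^{-1}$ is the class of a closed orbit with $\eta=0$. It is thus conjugate to $\g_1^k$ in $\Lambda'$. The centralizer of $\g_1^k$ in $\Lambda$ is $\langle a\rangle$, whence $\Lambda_2\subset\Lambda'\langle a\rangle\subset\G_0$.

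By (T3), $\Lambda_2=\Lambda\cap\G_2$ with $\G_2\subset\G_0$. The class $\xi$ extends to a rational class on $\Lambda_2$ that vanishes on the cusps, and then by zero to $\G_2$. Suppose that $g\in\G$ fixes both $\phi$ and $\xi$ on a subgroup of finite index of $\Lambda$. Since $P_2$ is the only piece on which $\xi\neq0$, we have $g\in\G_2\Lambda$. Then $g\in\G_2\Lambda_2=\G_2$.
\end{proof}

\begin{proposition}\label{prop:Y}
There are a rank $r$, a component $\cY$ of $\tR_r$ and a finite regular fibered cover $M_1$, such that a very general $\psi\in\cY$ satisfies:
\begin{enumerate}
\item $\psi$ is irreducible, and $\pi_1(\partial M)$ acts by $r$ distinct characters.
\item The cyclic subgroups of $\psi(\G_1)$ have connected Zariski closure.
\item $\psi|_{\Lambda_1}$ has a composition factor $W$ of multiplicity one, whose character moves with $\psi$ in a variety of dimension $d\geq3r+3$.
\end{enumerate}
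Moreover, for any fixed representation $V$ of $\G$, both $V\otimes\psi$ and $V\otimes\psi^*$ are acyclic for general $\psi\in\cY$.
\end{proposition}

\begin{proof}
Consider the representations $\theta=\chi\otimes(\sigma\circ\pi_0)$ of $\G_2$, where $\sigma:F\to\GL_\nu$ is very general, and $\chi$ is very general in the identity component of $\Hom(\G_2,\CC^*)$. By Lemma \ref{lem:cover}(2), the restriction of $\theta$ to any subgroup of finite index of $\Lambda_2$ is irreducible, and has at least $\nu^2$ moduli. By Lemma \ref{lem:cover}(3), looking at determinants, it is not isomorphic there to any $\theta^g$ with $g\notin\G_2$.

We claim that $\Ind_{\G_2}^\G\theta$ has distinct characters on $\partial M$. Those coming from one torus of $\partial M_2$ are distinct by Lemma \ref{lem:cover}(1), since a non-trivial word in general matrices has distinct eigenvalues. For two tori $T,T'$, identify their rational cohomology with that of $\partial M$. It is enough to find a class of $M_2$ with different restrictions to $T$ and $T'$. If there were none, the Lagrangian image of $H^1(M_2)$ in $H^1(\partial M_2)$ would lie in the subspace $\alpha|_T=\alpha|_{T'}$. But this is a proper symplectic subspace, as both tori cover $\partial M$ with positive degree.

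The representation $\Ind\theta$ is semisimple. After a finite base change, an irreducible summand $\psi_0$ moves in an irreducible family. Let $\cY$ be a component that contains this family. Then $r\leq[\G:\G_2]\,\nu$, and (1) holds because it is an open condition. The last assertion holds for $\Ind\theta$, by Shapiro's lemma and twisting $\chi$ by a fibered class. So it holds on $\cY$.

The generic point of $\cY$ is a representation over a field of characteristic zero. By \cite[Thm.\ 6.11]{Ra}, it has neat image on some normal subgroup of finite index $\G_1\subset\G_2$. This gives (2).

The composition factors of the generic $\psi|_{\Lambda_1}$ are defined over a finite extension of $\CC(\cY)$. Their traces are sums of eigenvalues, so they are regular on the corresponding normalization, and can be specialized to $\psi_0$. By Frobenius reciprocity and the first paragraph, $\psi_0|_{\Lambda_1}$ contains $\theta|_{\Lambda_1}$ exactly once. The factor $W$ whose specialization contains it has multiplicity one, and $d\geq\nu^2$. Taking $\nu$ large, we get (3).
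\end{proof}

\subsection{Obstructions}

We do not know whether the representation scheme is reduced along $\cY$, and the next lemma makes up for this. We restrict to a dense open subset of $\cY$ that is smooth, meets no other component, and satisfies Proposition \ref{prop:Y}(1). We also require that the local map to $(\CC^*)^{2r}$ given by the boundary eigenvalues has constant rank. Let $\Phi$ be the fiber of this map through $\psi$.

A deformation of $\psi$ over $\CC[\epsilon]/(\epsilon^n)$, $n\geq1$, has an obstruction in $H^2(M,\End\psi)$ to being lifted one order further. It vanishes on $\partial M$, where the deformation is diagonalizable. On the other hand, the class of a vector $v\in T_\psi\Phi$ comes from $H^1(M,\partial M;\End\psi)$. So the trace and Poincar\'e duality turn the obstruction into a well defined covector on $\Phi$. Let $\Ob_\psi\subset T^*_\psi\Phi$ be the set of all these covectors. It contains $0$.

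\begin{lemma}\label{lem:obstructions}
For almost every $\psi\in\cY$, the set $\Ob_\psi$ is contained in a countable union of complex submanifolds of dimension at most $r$.
\end{lemma}

\begin{proof}
The deformations based on a fiber $\Phi$ are covered by countably many holomorphic families over polydiscs $S$. By Sard's and Fubini's theorems, it is enough to see that each induced map $S\to T^*\Phi$ has rank at most $\dim\Phi+r$. On a subspace of dimension $\dim\Phi+k$, the symplectic form of $T^*\Phi$ has rank at least $2k$. So, if $\vartheta$ is the pullback to $S$ of the tautological $1$-form, we have to prove that $d\vartheta$ has rank at most $2r$.

Shrinking $S$, represent the family by connections $A$ on a fixed bundle over $M$, holomorphic in $S$, polynomial in $\epsilon$, and flat modulo $\epsilon^n$. Since the boundary characters are distinct, a change of gauge makes $A|_{\partial M}$ diagonal, with entries $\alpha_i\,dx+\beta_i\,dy$ constant along $\partial M$. We work modulo $\epsilon^{n+1}$. The curvature $F_A$ is $\epsilon^n$ times a form that represents the obstruction. The base points stay in $\Phi$, so $A|_{\partial M}$ is constant on $S$ modulo $\epsilon$. Hence, up to a sign, for $v$ tangent to $S$,
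$$
 \epsilon^n\vartheta(v)=\int_M\tr(F_A\wedge\partial_vA).
$$
We have $\partial_uF_A=d_A(\partial_uA)$. So differentiating and using Stokes' theorem,
$$
 \epsilon^nd\vartheta(u,v)=\int_{\partial M}\tr(\partial_uA\wedge\partial_vA)=\sum_{i=1}^r(d\alpha_i\wedge d\beta_i)(u,v).
$$
As a matrix over $\CC[\epsilon]/(\epsilon^{n+1})$, the right hand side factors through a free module of rank $2r$. Its image is therefore generated by $2r$ elements. The image of the left hand side needs as many generators as the rank of $d\vartheta$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Components of extensions}\label{sec:extensions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\hat W$ be the composition factor of $\psi|_\Lambda$ that contains $W$, and let $Y$ be the closure of the set of its characters. By Clifford theory, each of $W,\hat W$ determines the other up to finitely many choices, so $\dim Y=d$. Near a general $\psi_*\in\cY$, taking this factor is a holomorphic submersion $q:\cY\to Y$. In view of Lemma \ref{lem:sym}, we choose $c\in\{1,2\}$ so that $d-c$ is even.

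\subsection{Subvarieties of positive genus}

The regular elements of $\cS$ generate $\Lambda_1$, and their traces on $W$ generate its trace field. Indeed, if $a$ is regular and $b\in\cS$, then $ba^j$ is regular for large $j$, and we can use the Cayley--Hamilton theorem. So there are regular $a_1,\ldots,a_l$ that generate a Zariski dense subgroup of the generic $\psi(\Lambda_1)$, and whose eigenvalues on $W$ have transcendence degree $d$. By Proposition \ref{prop:Y}(2), both properties survive when we take powers. Hence we may suppose that the $a_i$ pairwise do not commute, and the properties hold for the elements $\g_i$ given by Proposition \ref{prop:horseshoe}.

Let the free algebra $\CC\langle X_1,\ldots,X_l\rangle$ act through $X_i\mapsto\psi(\g_i)$. Its image in $\End(W)$, at the generic point, is a prime ring with polynomial identity. By Posner's theorem \cite{Ro}, inverting the center gives a central simple algebra, so the fraction field of the center contains all the traces. Thus there are $h_1,\ldots,h_d$, without constant term, that act on $W$ by algebraically independent scalars $\lambda_1,\ldots,\lambda_d$.

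As $W$ has multiplicity one, the density theorem also gives $h_0$, without constant term, with an eigenvalue $\lambda_0\neq0$ on $W$ that is a simple eigenvalue of $\psi(h_0)$. The map $\lambda=(\lambda_0,\ldots,\lambda_d)$ identifies a neighbourhood of $q(\psi_*)$ in $Y$ with an open subset of an irreducible hypersurface $Y'\subset\CC^{d+1}$.

Let $G$ be a polynomial in $d+1$ variables, of degree at most a fixed large number, with $G(0)=1$. Put $p=G(h_0,\ldots,h_d)$, with some order in the monomials. There are matrices $\sigma(G)$ of a fixed size $\nu$, depending polynomially on $G$, such that
\begin{equation}\label{eq:linear}
 \det\Big(1-\sum A_i\otimes\sigma_i(G)\Big)=\det p(A_1,\ldots,A_l)
\end{equation}
for all square matrices $A_i$. Namely, index a basis by the words $w$ of length less than a bound for $\deg p$. Let $\sigma_i$ have the entry $1$ at $(w,wX_i)$, and minus the coefficient of $wX_i$ in $p$ at $(w,\emptyset)$. Then (\ref{eq:linear}) is a Schur complement.

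Now put $t=s\prod_i(\det\sigma_i)^e$, with $e$ large, and $\omega=(\sigma,s)$. By Corollary \ref{cor:limit},
$$
 f_\omega(V)=\Delta(V\otimes\theta_{\sigma,t})
$$
extends polynomially to all $\omega$, including singular $\sigma_i$. For $\omega=(\sigma(G),0)$, it equals $\det V(p)$. The $\lambda_0$-eigenline in $W$ is preserved by all the $h_i$, so $\det\psi(p)$ is $G(\lambda(\psi))$ times a holomorphic cofactor. The cofactor is non-zero at $\psi_*$ for $G=1-x_0/\lambda_0(\psi_*)$. Hence it is non-zero for a general $G$ vanishing at $\lambda(\psi_*)$.

Take $c$ such general polynomials $G_k$, and parameters $\omega_k$ near $(\sigma(G_k),0)$. Write $f_k=f_{\omega_k}$. Near $q(\psi_*)$, the equations $f_1=\cdots=f_c=0$ cut transversally a connected submanifold $D\subset Y$ of dimension $d-c$. The $f_k$ do not vanish on the other composition factors of $\psi|_\Lambda$.

\begin{lemma}\label{lem:generic}
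For almost all $(\omega_k)$, the following hold:
\begin{enumerate}
\item The Zariski closure of $D$ has $p_g>0$.
\item For almost all $\psi\in q^{-1}(D)$, no non-trivial combination of the $df_k$ restricts on $T_\psi\Phi$ to an element of $\Ob_\psi$.
\item For almost all pairs $\psi,\psi'\in q^{-1}(D)$, the representation $\Hom(\psi,\psi')$ is acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
At the central parameters, $\lambda$ is a rational map on the closure of $D$, because its entries are the eigenvalues of the $h_i$ on the line $\ker\hat W(p_1)$. It is generically finite onto the section of $Y'$ by $c$ general hypersurfaces of large degree. This section is irreducible, and has $p_g>0$ by adjunction on a resolution of the projective closure of $Y'$. So (1) follows from the semicontinuity of $p_g$.

Consider the manifold of all $((\omega_k),\psi)$ with $q(\psi)\in D$. Its map to $(q^*T^*Y)^{\oplus c}$, given by $(\psi,df_1,\ldots,df_c)$, is a submersion near the central point, since the $1$-jets of the $G_k$ can be varied freely. The space $dq(T_\psi\Phi)$ has dimension at least $d-2r\geq r+3$. By Lemma \ref{lem:obstructions}, the cone over $\Ob_\psi$ has dimension at most $r+1$ for almost all $\psi$. As $c\leq2$, almost all $c$-tuples of covectors have no non-trivial combination in this cone. Fubini's theorem gives (2).

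Similarly, the connected manifold of all $((\omega_k),\psi,\psi')$ with $q(\psi),q(\psi')\in D$ dominates $\cY\times\cY$, since the values of the $G_k$ at two distinct points can be varied independently. So (3) follows from Proposition \ref{prop:Y}.
\end{proof}

Fix such parameters, general enough so that the tuples $\sigma$ are invertible and irreducible and the numbers $t$ are small and non-zero. We get representations $\theta_k$ of $\G'$, and semisimple representations $I_k=\Ind_{\G'}^\G\theta_k$. Twisting by $u^\phi$, we see that we can also suppose that $I_k$, $I_k^*$ and $\Hom(I_k,I_{k'})$, for $k\neq k'$, are acyclic.

By Proposition \ref{prop:horseshoe}(1), $\theta_k$ is a sum of copies of $t^\phi$ on the tori of $M'$ and on its pieces other than $P'$. So $\psi\otimes\theta_k$ is acyclic there, for $\psi$ near $\psi_*$. By Shapiro's lemma and the Mayer--Vietoris sequence,
$$
 H^*(M,\psi\otimes I_k)=H^*(P,\psi\otimes I_k)=H^*(P',\psi\otimes\theta_k).
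$$
The matrix $\theta_k(g)$ is small, since $\eta(g)>0$ and $e$ is large. Hence this cohomology is computed by a square matrix with determinant $f_k(\psi)$, which has a simple zero along $q^{-1}(D)$. Exactly one irreducible summand of $I_k$ is responsible for this zero. We denote it by $\rho_k^*$. For $\psi\in q^{-1}(D)$, we conclude that
\begin{equation}\label{eq:ext}
 \Hom_\G(\rho_k,\psi)=0,\qquad \dim\Ext^1(\rho_k,\psi)=\dim\Ext^2(\rho_k,\psi)=1 .
\end{equation}
Let $x$ generate $\Ext^1(\rho_k,\psi)$, and let $v\in T_\psi\cY$. The obstruction $v\cup x$ to deforming $x$ along $v$ is $df_k(v)$ times a fixed generator of $\Ext^2(\rho_k,\psi)$. Finally, as the boundary is acyclic, $\Ext^1(\psi,\rho_k)$ is dual to $\Ext^2(\rho_k,\psi)$.

\subsection{Deformations of the extensions}

Given $N$, choose $\psi_1,\ldots,\psi_N\in q^{-1}(D)$ that satisfy (2) and (3) of Lemma \ref{lem:generic}. By Proposition \ref{prop:Y}, for almost all choices they and their duals are acyclic too. Consider an extension
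\begin{equation}\label{eq:E}
 0\to\bigoplus_{j=1}^N\psi_j\to E\to\bigoplus_{k=1}^c\rho_k\to0
\end{equation}
in which all the classes $x_{jk}\in\Ext^1(\rho_k,\psi_j)$ are non-zero.

\begin{proposition}\label{prop:persist}
Every representation near $E$ has an invariant subspace near $\bigoplus\psi_j$.
\end{proposition}

\begin{proof}
There are no homomorphisms from $\bigoplus\psi_j$ to $\bigoplus\rho_k$. So the germ of the space of representations with an invariant subspace embeds, as a closed subspace, in the germ of the representation scheme at $E$. It is then enough to see that every formal arc through $E$ has such a subspace. Suppose by induction that, modulo $\epsilon^{n+1}$, the arc is
$$
 \begin{pmatrix}A&B\\ \epsilon^ny&C\end{pmatrix},\qquad n\geq1 .
$$
Then $y=(y_{kj})$ is a cocycle, with $[y_{kj}]\in\Ext^1(\psi_j,\rho_k)$. As $\Ext^1(\psi_j,\psi_{j'})=0$ for $j\neq j'$, we can suppose that $A$ is block diagonal modulo $\epsilon^n$. Its $j$-th diagonal block satisfies
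$$
 A_j(gg')=A_j(g)A_j(g')+\epsilon^n\sum_kx_{jk}(g)y_{kj}(g')\pmod{\epsilon^{n+1}} .
$$
Thus, up to sign, $\sum_kx_{jk}\cup y_{kj}$ is the obstruction of the deformation $A_j$ of $\psi_j$ over $\CC[\epsilon]/(\epsilon^n)$. Its pairing with $v\in T_{\psi_j}\Phi$ is
$$
 \pm\sum_k\langle v\cup x_{jk},y_{kj}\rangle=\sum_kw_k\,df_k(v),
$$
where $w_k=0$ only if $[y_{kj}]=0$. This covector lies in $\Ob_{\psi_j}$, so all the $w_k$ vanish by Lemma \ref{lem:generic}(2). Hence $y$ is a coboundary. A conjugation congruent to the identity modulo $\epsilon^n$ removes it, and the induction goes on.
\end{proof}

\begin{proposition}\label{prop:hyperbolic}
If $M$ has a hyperbolic JSJ piece, then $\tR_{r'}$ has a component that carries a form, for all large $r'$.
\end{proposition}

\begin{proof}
Let $B$ be a local branch at $(\rho_k)$ of the product of the corresponding representation varieties. Take $b=(b_k)\in B$, and $\psi$ near $q^{-1}(D)$. The representation $\Hom(b_k,\psi)$ is still acyclic on the tori and on the pieces other than $P$. The factors of $\psi|_\Lambda$ other than $\hat W$ still do not contribute. So
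$$
 \Ext^1_\G(b_k,\psi)=\Ext^1_\Lambda(b_k,\hat W).
$$
By (\ref{eq:ext}), the non-vanishing of this group is locally one equation on $B\times Y$, which is a unit times $f_k$ when $b_k=\rho_k$. These $c$ equations define a space $\cD\subset B\times Y$ near $\{(\rho_k)\}\times D$, smooth over $B$, with connected fibers of dimension $d-c$.

The conditions are algebraic and invariant under conjugation. Replace $b$ by the character of $\bigoplus b_k$, take Zariski closures, and pass to the Stein factorization of projective models. We get a family $\bar\cD\to\bar B$ with irreducible general fiber of even dimension $d-c$. This fiber has $p_g>0$, by Lemma \ref{lem:generic}(1) and semicontinuity along a general curve in $B$. The family does not depend on $N$. So, by Lemma \ref{lem:sym}, we can choose $N$ such that $\Sym^N_{\bar B}\bar\cD$ carries a form.

For this $N$, take $E$ as in (\ref{eq:E}). By Proposition \ref{prop:persist} and the vanishing of $\Ext^1$ between distinct $\psi_j$ and between distinct $\rho_k$, any nearby representation $E'$ is an extension of some $\bigoplus b_k$ by some $\bigoplus\psi_j'$. Here $b_k$ is near $\rho_k$, and $\psi_j'$ is near $\psi_j$, so $\psi_j'\in\cY$. All the extension classes remain non-zero. Conversely, every nearby $(b,(\psi'_j))$ for which these $\Ext^1$ groups are non-zero occurs. Therefore the $E'$ with $b\in B$ form a local branch of the representation variety. Let $Z$ be the component that contains it.

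The socle of $E'$ is $\bigoplus\psi_j'$, and the quotient by it is $\bigoplus b_k$. Moreover, $q(\psi_j')$ is the only composition factor of $\psi'_j|_\Lambda$ that has a non-trivial extension with $b_k|_\Lambda$ as quotient. Hence
$$
 E'\mapsto\Big(\bigoplus b_k\,;\ \{q(\psi_1'),\ldots,q(\psi_N')\}\Big)
$$
defines a dominant rational map from $Z$ to $\Sym^N_{\bar B}\bar\cD$, and $Z$ carries a form.

The representations $E'$ are indecomposable, and they and their duals are acyclic. So Lemma \ref{lem:rank}(2) gives the result in all higher ranks.
\end{proof}

We can now conclude. By Proposition \ref{prop:torus}, a torus knot satisfies (2) and (3) of Theorem \ref{thm:main}. For any other knot, Propositions \ref{prop:graph} and \ref{prop:hyperbolic}, together with Lemma \ref{lem:rank}(1), give a component of $\cR_r$ that carries a form, for every large $r$. This component is not unirational, and $\cR_r$ is not of Tate type by Lemma \ref{lem:notTate}. Theorem \ref{thm:main} is proved.

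\end{document}
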